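\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
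\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Geodesics of Weyl connections and parabolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrdina and Slov\'ak characterized the morphisms of almost quaternionic
geometries as the diffeomorphisms preserving the unparameterized geodesics of
Weyl connections, and asked about other parabolic geometries. We show that
this characterization is valid for a given type of geometry if and only if its
Lie algebra has no simple ideal $\so(m,1)$ or $\su(m,1)$. Moreover,
differentiability is superfluous: for all these types, a homeomorphism which
matches the two classes of curves is a smooth isomorphism of the geometries.
\end{abstract}

\maketitle

\frenchspacing

Every parabolic geometry carries a class of preferred linear connections, the
Weyl connections of \cite{CS}, and hence the class of all their
unparameterized geodesics. Hrdina and Slov\'ak proved in
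\cite[Theorem 3.1]{HS} that a diffeomorphism between almost quaternionic
manifolds of dimension at least eight is a morphism exactly when it preserves
this class. Their paper ends with the question for which other parabolic
geometries this is true.

The almost product projective and the almost complex projective geometries
were treated in \cite{HS2} and \cite{H}, and the planar curves of
para--quaternionic geometry were related to Weyl connections in \cite{Z}.
These works rest on a description of the geometry by affinors, which is not
available in general. Another line of results removes differentiability
assumptions. For projective transformations this goes back to Brickell
\cite{B}, and for maps preserving the null geodesics of space--times to
Hawking, King and McCarthy \cite{HKM}. A global counterpart for homogeneous
models of higher rank is the description of the automorphisms of buildings by
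Tits \cite{T}.

Here we answer the question for all real semisimple Lie algebras and all
gradings, and we do so for homeomorphisms. The answer is positive unless the
algebra has a simple ideal $\so(m,1)$ or $\su(m,1)$, in which case it is
negative already on the homogeneous model. The two geometries need not be
assumed to have the same type. We first deal with differentiable mappings, then
prove a regularity result for mappings which send several foliations to smooth
curves, and finally combine the two in Theorem \ref{main}. This theorem
strengthens \cite{HS} also in the quaternionic case.

Several ideas are borrowed. The map $Z\mapsto[[Z,X],X]$ is a standard tool for
distinguished curves, see \cite{CSZ, Z}. Encoding a geometry by its minimal
directions is familiar from cone structures, see \cite{HN}. Our use of
Kostant's theorem follows the prolongation theory of Tanaka and Yamaguchi, see
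\cite{Y, CS2}. Deducing smoothness from smoothness along foliations is in the
spirit of Journ\'e's lemma \cite{J}, although we have no control of the
parameters on the leaves.

\section{Motivation and background on parabolic geometry}

On an almost quaternionic manifold, the accelerations of the geodesics of Weyl
connections with a given velocity differ by the quaternionic multiples of this
velocity. Thus the curves reveal the quaternionic lines. We shall find
substitutes for these lines in every parabolic geometry. The facts recalled in
\ref{geom} and \ref{weyl} can be found in \cite[Chapters 1, 3, 5]{CS2}.

\subsection{The geometries}\label{geom}
Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$ be a graded real semisimple Lie
algebra, such that $\fg_{-1}$ generates the negative part $\fg_-$ and no
simple ideal lies in $\fg_0$. We write $\fg^i=\bigoplus_{j\ge i}\fg_j$,
$\fp=\fg^0$, $\fp_+=\fg^1$, and $E$ for the grading element. The Killing form
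pairs $\fg_j$ with $\fg_{-j}$, the space $\fg_1$ generates $\fp_+$, no
non--zero element of $\fp$ commutes with $\fg_{-1}$, and
$\fg_0=[\fg_{-1},\fg_1]$.

We take $G=\operatorname{Aut}(\fg)$ and let $P$ and $G_0$ be the subgroups
preserving the filtration and the grading, so $P=G_0\ltimes\exp\fp_+$. Any other
choice of the groups leads to this one by extension of the structure group,
without changing the Weyl connections. With this convention, for example, the
anti--homomorphisms of \cite{H} count as morphisms.

A geometry of type $\fg$ on $M$ is a principal $P$--bundle $\cg\to M$ with a
smooth Cartan connection $\om\in\Omega^1(\cg,\fg)$. It is always assumed to be
\emph{regular and normal}: the curvature function $\kappa$ has only components
of positive homogeneity, and $\partial^*\kappa=0$. A \emph{morphism} is a local
diffeomorphism covered by a principal bundle map $F$ with $F^*\om'=\om$. As $G$
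acts effectively on $G/P$, this lift is unique.

Each point of $\cg$ over $x$ is a frame $\fg/\fp\to T_xM$, and the subspaces
$\fg^i/\fp$ define subbundles $T^iM$. By regularity, $T^{-1}M$ generates this
filtration under Lie brackets, and $\cg_0=\cg/\exp\fp_+$ is a $G_0$--bundle of
isomorphisms of graded Lie algebras $\fg_-\to\gr T_xM$. On vectors projecting
to $T^iM$, the $\fg_i$--component of $\om$ is the tautological form of this
frame bundle.

\subsection{Weyl connections}\label{weyl}
A Weyl structure is an equivariant section $\si:\cg_0\to\cg$. All others are of
the form $\si\exp Z$ with equivariant $Z:\cg_0\to\fp_+$. Put $\tau=\si^*\om$.
The component $\tau_-$ identifies $TM$ with $\cg_0\times_{G_0}\fg_-$, and the
principal connection $\tau_0$ induces the \emph{Weyl connection} $\nabla$ on
$TM$. The subbundle $T^{-1}M$ is parallel. A locally defined Weyl structure
agrees near any given point with a global one.

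\begin{definition}
A continuous curve is a \emph{Weyl geodesic} if it locally arises from a
non--constant geodesic of some Weyl connection by a homeomorphic change of the
parameter. A mapping $f$ \emph{preserves Weyl geodesics} if $f\circ c$ is a Weyl
geodesic whenever $c$ is.

The algebra $\fg$ is \emph{exceptional} if it has a simple ideal isomorphic to
$\so(m,1)$ or $\su(m,1)$, $m\ge2$.
\end{definition}

Notice that $\mathfrak{sl}(2,\br)$, $\mathfrak{sl}(2,\bc)$ and
$\mathfrak{sl}(2,\bh)$ are exceptional.

\begin{lemma}\label{lift}
A smooth regular curve $c$ is locally a geodesic of a Weyl connection, in its
given parameter, if and only if it locally has a lift $v$ to $\cg$ with
$\om(\dot v)\in X+\fp_+$ for a constant $X\in\fg_-$.
\end{lemma}

\begin{proof}
A geodesic has a horizontal lift $u$ to $\cg_0$ with constant $\tau_-(\dot u)$,
and we take $v=\si\circ u$. Conversely, let $u$ be the projection of $v$ to
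$\cg_0$ and write $v=\si(u)\exp Z$ for some Weyl structure $\si$. Near any
parameter value $c$ is an embedding, so $Z$ extends to an equivariant function
on $\cg_0$. Then $c$ is a geodesic for $\si\exp Z$.
\end{proof}

\section{Weyl geodesics and differentiable mappings}

The goal of this section is the following result. We keep track of the
differentiability for later use.

\begin{theorem}\label{diff}
Let $M$ and $M'$ carry geometries of types $\fg$ and $\fg'$, with $\fg$ not
exceptional. Let $f:M\to M'$ be a diffeomorphism of class $C^{k+3}$ which
preserves Weyl geodesics. Suppose that $f^{-1}$ preserves them too, or that
$\fg'\cong\fg$ as graded Lie algebras. Then $\fg'\cong\fg$ and $f$ is a smooth
morphism.
\end{theorem}

Only the second jets of the curves will be needed. If two curves have the same
velocity $\xi\in T_xM$, the difference of their accelerations is a well defined
vector in $T_xM$. For $\xi\ne0$ we define the \emph{hull} $D(\xi)\subset T_xM$ as
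the linear span of these differences for all smooth Weyl geodesics with
velocity $\xi$.

For $X\in\fg_-$ and $p\in P$ put
$A_p(X)=\Ad(p)\bigl((\Ad(p^{-1})X)_-\bigr)-X\in\fp$.

\begin{lemma}\label{hull}
In any frame $v_0\in\cg$, the hull of $X\in\fg_-\cong\fg/\fp$ is
\begin{equation}\label{eD}
D(X)=\operatorname{span}\bigl\{X,\ [Z,X],\ [A_p(X),X];\ Z\in\fp_+,\ p\in P\bigr\}
\mod\fp .
\end{equation}
If $X\in\fg_{-1}$, then $D(X)=\br X+[X,[X,\fg_1]]\subset\fg_{-1}$. If
$X\notin\fg_{-1}$, then $D(X)\cap\fg_{-1}\ne0$.
\end{lemma}

\begin{proof}
Let $v(0)=v_0$ and $\om(\dot v)=Y(s)$ with $Y(0)=X+A$, $A\in\fp$. The curve
$v(s)\exp(-sA)$ has the same projection as $v$. The value of $\om$ on its
velocity is $\Ad(\exp sA)Y(s)-A$, which equals $X$ at $s=0$ and has the
derivative $\dot Y(0)+[A,X]$ there. So this vector, taken modulo $\fp$, is the
acceleration of the projection of $v$ relative to the projected flow line of
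$\om^{-1}(X)$.

Translate the lifts from Lemma \ref{lift} by constant elements of $P$, so that
they start at $v_0$. We see that the geodesics of Weyl connections with velocity
$X$ correspond to $Y(s)=X+A_p(X)+Z(s)$, with arbitrary $p\in P$ and
$Z(s)\in\fp_+$. Their relative accelerations are $[A_p(X)+Z(0),X]$, and changes
of the parameter add the multiples of $X$. This proves \eqref{eD}.

For $X\in\fg_{-1}$ and $p\in\exp(Z)G_0$ we have $A_p(X)\equiv[Z_1,X]$ modulo
$\fp_+$, where $Z_1$ is the $\fg_1$--component of $Z$. This gives the second
claim. Finally, let the lowest non--zero component of $X$ be $X_{-j}$, $j\ge2$.
Then $[\fg_{j-1},X_{-j}]\subset D(X)\cap\fg_{-1}$. This space is not zero, since
$X_{-j}$ pairs non--trivially with $\fg_j=[\fg_{j-1},\fg_1]$.
\end{proof}

\begin{definition}
A non--zero subspace $L$ is \emph{minimal} if $D(X)=L$ for all non--zero
$X\in L$. The set of minimal subspaces of $\fg/\fp$ is denoted by $\cm$.
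\end{definition}

Choose a Cartan involution with $E\mapsto-E$ and a maximal abelian subspace
$\fa\ni E$ of its $(-1)$--eigenspace. The degree of a root is its value on $E$.
Order the restricted roots so that those of positive degree are positive. The
simple ones then have degree zero or one. For a simple restricted root $a$ of
degree one, let $L_a\subset\fg_{-1}$ be the root space of $-a$. We refer to
\cite[Chapter VI]{Kn} for the structure theory.

\begin{lemma}\label{min}
The set $\cm$ is the union of the orbits of the spaces $L_a$ under the identity
component $G_0^\circ$. These orbits are compact, and the minimal subspaces span
$\fg_{-1}$.
\end{lemma}

\begin{proof}
Let $0\ne X\in\fg_{-1}$. By the Jacobson--Morozov theorem in its graded form,
there is an $\mathfrak{sl}_2$--triple $(X,H,Y)$ with $H\in\fg_0$, $Y\in\fg_1$ and
$[H,X]=-2X$. In any representation of such a triple, the image of $X^2$
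contains all $H$--eigenspaces with eigenvalues at most $-2$. Hence $D(X)$
contains these eigenspaces of $\ad H$ in $\fg_{-1}$.

Suppose first $X\in L_a$. Then we may take for $H$ the coroot of $a$, so
$L_a\subset D(X)$. If $b$ is a root of degree one and $b-2a$ is a root, then
$b-2a$ is negative, which forces $b=a$. Thus $D(X)=L_a$, and $L_a$ is minimal.

For general $X\in\fg_{-1}$, the element $H$ is diagonalizable over $\br$. After
conjugation by $G_0^\circ$ we may assume that $H\in\fa$, and that all simple roots
of degree zero are non--positive on $H$. Some root $b$ of degree one satisfies
$b(H)=2$. It is the sum of a simple root $a$ of degree one and simple roots of
degree zero, so $a(H)\ge2$ and $L_a\subset D(X)$. Therefore each hull $D(X)$,
$0\ne X\in\fg_{-1}$, contains a conjugate of some $L_a$.

By Lemma \ref{hull}, a minimal subspace $L$ meets $\fg_{-1}$ non--trivially. So
it contains a conjugate of some $L_a$, and by minimality they are equal. The span
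of $\cm$ has a $\fg_0$--invariant complement in $\fg_{-1}$. This complement contains
the hulls of its elements, and hence it is zero. Finally, $L_a$ is preserved by
$\fa$ and annihilated by the positive root spaces of degree zero. By the Iwasawa
decomposition of $G_0^\circ$, its orbit is compact.
\end{proof}

The next lemma is the only place where the exceptional algebras have to be
excluded. Consider linear maps $\Phi:\fg_-\to\fg$ of homogeneity $\ell\ge0$ which
are cocycles, i.e.
$$
\partial\Phi(X,Y)=[X,\Phi Y]-[Y,\Phi X]-\Phi[X,Y]=0 .
$$
We call such a cocycle \emph{admissible} in the following cases:
\begin{itemize}
\item $\ell=0$, and for each $L\in\cm$ there is $B\in\fg_0$ with
$(\Phi-\ad B)L\subset L$;
\item $\ell=1$, and $[\Phi X,X]\in L$ whenever $X\in L\in\cm$;
\item $\ell\ge2$.
\end{itemize}

\begin{lemma}\label{coh}
If $\fg$ is not exceptional, then each admissible cocycle is the restriction of
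$\ad Z$ for a unique $Z\in\fg_\ell$.
\end{lemma}

\begin{proof}
Extend $\fa$ to a Cartan subalgebra and order the roots of $\fg_\bc$ compatibly.
We write $e_\al$ for root vectors, $\bar\al$ for restrictions to $\fa$, and
$s_\al$ for reflections. Kostant's theorem \cite{Ko} says that
$H^1(\fg_-,\fg)\otimes\bc$ is a sum of pairwise non--isomorphic irreducible
$\fg_0$--modules. They are indexed by a simple root $\al$ of degree one and the
highest root $\la$ of a simple ideal of $\fg_\bc$. Such a module is generated by
the class of the cocycle $\Phi$ which vanishes on all root vectors in
$(\fg_-)_\bc$ except for
$$
\Phi(e_{-\al})=e_{-\be},\qquad \be=s_\al\la=\la-\nu\al,\quad \nu\ge0 .
$$
Its homogeneity is $\ell=1-\deg\be$.

The admissible cocycles form a $\fg_0$--module containing the coboundaries. If the
lemma fails, then the complexification of this module contains one of the above
$\Phi$. We claim that $\bar\la$ is then a multiple of the simple restricted root
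$a=\bar\al$. Put $L=L_a\otimes\bc$, so that $e_{-\al}\in L$.

If $\ell=0$, then $e_{-\be}\in[(\fg_0)_\bc,e_{-\al}]+L$. Comparing weights, either
$\bar\be=a$ or $\be-\al$ is a root. The latter is impossible, as
$s_\al(\be-\al)=\la+\al$.

If $\ell=1$, then polarization and complexification of the condition give
$[e_{-\be},e_{-\al}]\in L$. Here $\deg\be=0$, so $\nu>0$ and $\la\ne\al$. Thus
$\la-\al$ is a root, and so is $s_\al(\la-\al)=\be+\al$. The bracket is therefore
non--zero, and $\bar\be=0$.

If $\ell\ge2$, then $s_\al\la$ is negative, and so $\la=\al$.

This proves the claim. Since $\bar\la$ is the highest restricted root of a simple
ideal $\fs\subset\fg$, this ideal has real rank one and $\al$ is a root of
$\fs_\bc$. As $\fg$ is not exceptional, $\fs$ is $\mathfrak{sp}(m,1)$ with $m\ge2$, or
$\mathfrak f_{4(-20)}$. In Bourbaki's numbering, $\al$ is $\al_2$ for $C_{m+1}$ and
$\al_4$ for $F_4$, while $\la$ is a multiple of the first fundamental weight. In
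both cases $\nu=0$ and $\deg\la=2$. Hence $\ell=-1$, a contradiction. Uniqueness
of $Z$ follows from \ref{geom}.
\end{proof}

\begin{lemma}\label{ext}
If $\fg$ is not exceptional, then each isomorphism $\phi:\fg'_-\to\fg_-$ of graded
Lie algebras with $\phi(\cm')=\cm$ extends to a graded isomorphism $\fg'\to\fg$.
\end{lemma}

\begin{proof}
Let $\ell\ge0$ and suppose that $\phi$ is defined in degrees less than $\ell$,
with $\phi[A,X]=[\phi A,\phi X]$ for $X\in\fg'_-$. For $A\in\fg'_\ell$, the formula
$\Phi(\phi X)=\phi[A,X]$ defines a cocycle of homogeneity $\ell$. If $\ell=0$, then
$\exp(s\Phi)$ preserves $\cm$. It thus preserves each of the finitely many
compact orbits in $\cm$, and differentiation shows that $\Phi$ is admissible. If
$\ell=1$, it is admissible because $[[A,X],X]$ lies in the hull of $X\in\fg'_{-1}$.
So $\Phi=\ad(\phi A)$ for a unique element $\phi A\in\fg_\ell$.

The resulting map is injective, since no non--zero element of $\fp'$ commutes with
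$\fg'_-$. For homogeneous $A,B\in\fp'$, the Jacobi identity and induction on the sum
of the degrees show that $\phi[A,B]-[\phi A,\phi B]$ commutes with $\fg_-$, so it
vanishes. Finally, $\dim\fg'_\ell=\dim\fg_{-\ell}=\dim\fg_\ell$ for $\ell>0$, and
$\fg_0=[\fg_{-1},\fg_1]$. Thus $\phi$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{diff}}
We proceed in two steps.

\noindent{\bf Claim 1.} {\em We have $\fg'\cong\fg$, and $\gr(Tf)$ induces an
isomorphism $\cg_0\to\cg_0'$ of class $C^{k+2}$.}

The image of a smooth regular Weyl geodesic is a $C^2$ reparametrization of such a
curve. Hence $Tf(D(\xi))\subset D'(Tf\,\xi)$, with equality if $f^{-1}$ preserves
Weyl geodesics. Equality holds also if $\fg'=\fg$. Indeed, in frames $T_xf$ is a
linear automorphism $\psi$ of $\fg/\fp$ with $\psi D(X)\subset D(\psi X)$. By
\eqref{eD}, the sets $V_r=\{X;\ \dim D(X)\le r\}$ are real algebraic, and
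$\psi^{-1}V_r\subset V_r$. The descending chain $\psi^{-j}V_r$ of algebraic sets
stabilizes, so $\psi V_r=V_r$ and $\dim D(\psi X)=\dim D(X)$.

Thus $Tf$ matches the minimal subspaces. By Lemma \ref{min} it maps $T^{-1}M$ onto
$T^{-1}M'$, and so it preserves the filtrations and the brackets on $\gr TM$. In
frames from $\cg_0$ and $\cg'_0$, the inverse of $\gr(T_xf)$ satisfies the
assumptions of Lemma \ref{ext}. Hence we may identify $\fg'$ with $\fg$. By the same
lemma, all these maps then lie in $G_0$. This proves Claim 1.

Identify $\cg_0$ with $\cg'_0$ and choose Weyl structures $\si$, $\si'$ for the two
geometries. The corresponding forms $\tau$, $\tau'$ on $\cg_0$ are of class
$C^{k+1}$. They reproduce the fundamental fields and restrict to the same
tautological forms. So $\tau'-\tau=\Phi\circ\tau_-$, where
$\Phi:\cg_0\to\operatorname{Hom}(\fg_-,\fg)$ is equivariant and has only components
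of positive homogeneity.

\noindent{\bf Claim 2.} {\em There is a choice of $\si$, of class $C^2$, for which
$\Phi=0$.}

Suppose that the components of homogeneity less than $\ell$ vanish, and put
$\Psi=\tau'-\tau$. The structure equations give
$$
\kappa'(\tau'_-,\tau'_-)-\kappa(\tau_-,\tau_-)
=d\Psi+[\tau,\Psi]+\tfrac12[\Psi,\Psi].
$$
Insert $\tau_0$--horizontal fields $\xi,\eta$ on which $\tau_-$ has constant values
$X\in\fg_i$, $Y\in\fg_j$, and compute modulo $\fg^{i+j+\ell+1}$. The derivatives of
$\Phi$ and the quadratic term drop out. By regularity,
$\tau_-([\xi,\eta])\equiv[X,Y]$ modulo $\fg^{i+j+1}$, and the left side reduces to
$(\kappa'-\kappa)(X,Y)$. Hence the component of $\kappa'-\kappa$ of homogeneity
$\ell$ is $\partial\Phi_\ell$. Normality gives $\partial^*\partial\Phi_\ell=0$. As
$\partial^*$ is adjoint to $\partial$ for a positive definite product, we get
$\partial\Phi_\ell=0$.

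This cocycle is admissible. Only $\ell=1$ needs an argument. Let $X\in L\in\cm$, and
let $c$ and $c'$ be the geodesics of $\nabla$ and $\nabla'$ with the initial velocity
corresponding to $X$. The curve $c$ is tangent to $T^{-1}M$, where the two
soldering forms agree. So $\nabla'_{\dot c}\dot c$ has the initial value
$[\Phi_1X,X]$, and this is the difference of the accelerations of $c$ and $c'$.
Both are Weyl geodesics of the second geometry, so this difference lies in $L$.

By Lemma \ref{coh}, $\Phi_\ell(X)=[X,Z]$ for a unique equivariant
$Z:\cg_0\to\fg_\ell$. Replacing $\si$ by $\si\exp Z$ changes $\tau(\xi)$ by $[X,Z]$
modulo $\fg^{i+\ell+1}$, which removes $\Phi_\ell$. Each such change costs one
derivative. For $\ell>k$ we have $\fg_\ell=0$ and no change is needed. So $\si$ stays
$C^2$ and $\tau$ stays $C^1$, which justifies the computation for all $\ell$.
Claim 2 follows.

Now $F(\si(u)p)=\si'(u)p$ defines a principal bundle map of class $C^1$ over $f$
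with $F^*\om'=\om$. Its derivative is $(\om')^{-1}\circ\om$, so $F$ is smooth. \qed

\section{Tame families of curves}

This section is independent of parabolic geometry. Let $f$ be a homeomorphism
between open subsets of $\br^n$. Consider injective curves $\ga_z$ on $[0,1]$ in its
domain, depending continuously on a point $z$ of a manifold. Suppose that the
image of each $\ga_z$ is a smooth regular arc, and let $\delta_z$ be its
parametrization by length. We call the family \emph{$N$--tame} if the lengths of the
arcs $\delta_z$ and their derivatives of orders $1,\dots,N+1$ are bounded
independently of $z$.

\begin{lemma}\label{tame}
For each $N\ge2$, the family is $N$--tame over some non--empty open set of
parameters. In an $N$--tame family, the derivatives of $\delta_z$ of order at most
$N$ at the point $f(\ga_z(s))$ depend continuously on $(z,s)$.
\end{lemma}

\begin{proof}
Let $z_j\to z$, where the arcs $\delta_{z_j}$ obey a common bound $K$, and write
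$f\circ\ga_{z_j}=\delta_{z_j}\circ h_j$ with increasing $h_j$. We have
$|\delta_{z_j}(a)-\delta_{z_j}(b)|\ge|a-b|/2$ for $|a-b|\le1/K$, so the $h_j$ are
equicontinuous. Along a subsequence, $h_j\to h$ uniformly and
$\delta_{z_j}\to\delta$ in $C^N$. Then $f\circ\ga_z=\delta\circ h$, whence
$\delta=\delta_z$. Its $N$th derivative is $K$--Lipschitz, so it obeys the bound $K$.
This proves the second claim. It also shows that the parameters with bound $K$
form a closed set, and Baire's theorem gives the first claim.
\end{proof}

Suppose that the integral curves of a vector field $\xi$ near $x_0$ form an
$N$--tame family. Choose a linear coordinate $t$ on the target which does not
vanish on the tangent of the image curve at $f(x_0)$, and write $f=(t,w)$. After
replacing $\xi$ by $-\xi$ if necessary, the following holds near $x_0$:

\begin{enumerate}
\item[($*$)] Along each integral curve of $\xi$, the function $t$ increases strictly
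and $w=q(t)$ for a smooth function $q$, depending on the curve. The derivatives
$q^{(j)}(t(x))$, $1\le j\le N$, taken for the curve through $x$, are continuous
in $x$.
\end{enumerate}
We call $\Theta(x)=q'(t(x))$ the \emph{slope}. Under ($*$), the distributional
derivative $\xi t$ is a positive measure which charges every non--empty open set,
and
\begin{equation}\label{eS}
\xi w=\Theta\,\xi t .
\end{equation}
Both facts follow by Stieltjes integration along the curves in a flow box.

\begin{proposition}\label{reg}
Let $u=(t,w)$ be a continuous map from a neighborhood of $x_0\in\br^n$ to
$\br\times\br^d$, and let $N\ge2$. Suppose that {\rm($*$)} holds for smooth nowhere
vanishing fields $\xi_1,\dots,\xi_m$, with slopes $\Theta_i$. Suppose also that for
each non--zero covector $\zeta$ at $x_0$ there are $i,i'$ with
\begin{equation}\label{eE}
\zeta(\xi_i)\ne0,\qquad\zeta(\xi_{i'})\ne0,\qquad\Theta_i(x_0)\ne\Theta_{i'}(x_0).
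\end{equation}
Then $u$ is of class $C^{N-1}$ near $x_0$.
\end{proposition}

\begin{proof}
The hypothesis is open, so we may assume it at all points. We show by induction on
$j\le N$ that $u\in W^{j,p}_{\rm loc}$ for all $n<p<\infty$, which suffices by the
Sobolev embedding. In each step we fix $p$ and argue near an arbitrary point, again
called $x_0$. We use the calculus of pseudodifferential operators and the fact that
those of order $r$ map $W^{j+r,p}$ to $W^{j,p}$, see \cite{Ta}.

Extend the $\xi_i$ from a small neighborhood of $x_0$ to a torus, keeping them close
to constant fields. Put $\theta_i=\Theta_i(x_0)$ and
$\Lambda_iu=\xi_iw-\theta_i\,\xi_it$. By \eqref{eE} and compactness, there is
$\rho>0$ such that each non--zero covector $\zeta$ on the torus satisfies
$|\zeta(\xi_i)|\ge2\rho|\zeta|$ for two indices with different $\theta_i$. Choose a
scalar operator $\chi_i$ of order zero, microsupported in
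$|\zeta(\xi_i)|\ge\rho|\zeta|$, whose principal symbol is non--negative and equals one
on $|\zeta(\xi_i)|\ge2\rho|\zeta|$. Two equations $w=\theta_it$ with different
$\theta_i$ force $(t,w)=0$. Hence $\sum\Lambda_i^*\chi_i\Lambda_i$ is elliptic of
order two. Composing $\Lambda_i^*\chi_i$ with its parametrix, we obtain operators
$B_i$ of order $-1$ with
\begin{equation}\label{eP}
\operatorname{id}=\textstyle\sum_iB_i\Lambda_i+R,\qquad R\text{ smoothing}.
\end{equation}
Since $\xi_i$ is elliptic on the microsupport of $\chi_i$, modulo smoothing operators
$B_i$ is the composition of $\xi_i^j$ with an operator of order $-1-j$. Thus, for
every $j\ge0$,
\begin{equation}\label{eB}
\|B_i\phi\|_{j+1,p}\le C_{j,p}\bigl(\|\xi_i^j\phi\|_p+\|\phi\|_p\bigr).
\end{equation}
Put $e_i=\eta_1(\Theta_i-\theta_i)$, where $\eta_1$ is a cutoff function at $x_0$.
Shrinking its support makes $\ep=\max\|e_i\|_\infty$ as small as we wish, without
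changing the constants in \eqref{eB}. Let $\eta$ be a further cutoff function at
$x_0$, with $\eta_1=1$ near its support.

\noindent{\bf Claim 1.} {\em $\eta u\in W^{1,p}$.}

Let $u_r=(t_r,w_r)$ be the standard mollifications of $u$. The commutators of $\xi_i$
with the mollifiers are uniformly bounded on $L^\infty$. By \eqref{eS} and the
positivity of $\xi_it$, we get $|\Lambda_iu_r|\le\ep|\xi_it_r|+C$ on the support of
$\eta$, with $C$ independent of $r$. For small $\ep$, \eqref{eP} and \eqref{eB} yield
$\|\eta u_r\|_{1,p}\le\frac12\|\eta u_r\|_{1,p}+C'$. Claim 1 follows as $r\to0$.

\noindent{\bf Claim 2.} {\em If $1\le j<N$ and $u$ lies in $W^{j,p'}_{\rm loc}$ for all
finite $p'$, then $\eta u\in W^{j+1,p}$.}

The chain rule along the integral curves expresses $\xi_i^l\Theta_i$, $l\le j$, as a
polynomial in the continuous functions $q^{(2)},\dots,q^{(l+1)}$ and in
$\xi_it,\dots,\xi_i^lt$. So $\xi_i^l\Theta_i$ is locally in all $L^{p'}$. By \eqref{eS},
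$$
\Lambda_i(\eta u)=e_i\,\xi_i(\eta t)+\phi_i,\qquad \phi_i=(\xi_i\eta)(w-\Theta_it),
$$
and $\xi_i^j\phi_i\in L^p$. For $h=(h_0,h_1)$ with values in $\br\times\br^d$, define
$Th=\sum B_i(e_i\,\xi_ih_0)$. Then \eqref{eP} and \eqref{eB} show that
$(\operatorname{id}-T)(\eta u)\in W^{j+1,p}$.

For small $\ep$ we have $\|Th\|_{1,p}\le\frac13\|h\|_{1,p}$. The Leibniz rule and
H\"older's inequality also give
$$
\|Th\|_{j+1,p}\le\tfrac16\|h\|_{j+1,p}+C\|h\|_{j,2p}
\le\tfrac13\|h\|_{j+1,p}+C'\|h\|_{1,p},
$$
where the last step uses the compactness of $W^{j+1,p}\subset W^{j,2p}$. So $T$ is a
contraction both on $W^{1,p}$ and on $W^{j+1,p}$ with the norm
$\|h\|_{j+1,p}+3C'\|h\|_{1,p}$. The equation
$(\operatorname{id}-T)h=(\operatorname{id}-T)(\eta u)$ thus has a solution in $W^{j+1,p}$,
and its only solution in $W^{1,p}$ is $\eta u$. This proves Claim 2.
\end{proof}

\section{Results on parabolic geometries}

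We now come to the principal theorem.

\begin{theorem}\label{main}
Let $\fg$ be a graded real semisimple Lie algebra as in \ref{geom}.
\begin{enumerate}
\item Suppose that $\fg$ has no simple ideal $\so(m,1)$ or $\su(m,1)$. Let $f:M\to M'$
be a homeomorphism between manifolds with regular normal parabolic geometries,
where $M$ has type $\fg$ and the type $\fg'$ of $M'$ is arbitrary. Then $f$ and
$f^{-1}$ preserve Weyl geodesics if and only if $\fg'\cong\fg$ and $f$ is a smooth
isomorphism of the geometries.
\item If $\fg$ has such an ideal, then the connected homogeneous model has a smooth
diffeomorphism which preserves Weyl geodesics in both directions and is not a
morphism.
\end{enumerate}
\end{theorem}

For part (1) we show that $f$ is a morphism on a dense open set, and then that this
set is everything. The first step needs a gluing property, valid for all types.

\begin{lemma}\label{glue}
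Let $c_1$ and $c_2$ be smooth regular Weyl geodesics with the same infinite jet at
$s=0$. Then the curve equal to $c_1$ for $s\le0$ and to $c_2$ for $s\ge0$ is a Weyl
geodesic.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}, a smooth regular curve is a Weyl geodesic if and only if it
locally has a lift with $\om(\dot v)$ in a fixed subspace of the form
$\br\Ad(p)X+\fp_+$, where $0\ne X\in\fg_-$ and $p\in P$. Constant translations allow us
to prescribe the initial point of the lift. Choose such lifts $v_1,v_2$ with
$v_1(0)=v_2(0)$ and $Y_i=\om(\dot v_i)\in\fe_i$. There is a curve $p(s)$ in $P$,
starting at the unit, such that $v_1p$ and $v_2$ have the same infinite jet. Then
\begin{equation}\label{eG}
Y_2=\Ad(p^{-1})Y_1+p^{-1}\dot p\quad\text{to infinite order at }0 .
\end{equation}
Put $Q_0=P$, and let $Q_{j+1}$ be the stabilizer of $\fe_1+\fq_j$ in $Q_j$, where
$\fq_j$ is the Lie algebra of $Q_j$.

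Suppose that $p$ has values in $Q_j$. We have $\fe_i+\fq_j=\br Y_i(s)+\fp_++\fq_j$,
and $\Ad(p)$ preserves $\fp_++\fq_j$. By \eqref{eG}, the curve
$\Ad(p^{-1})(\fe_1+\fq_j)$ in the Grassmannian agrees with the constant $\fe_2+\fq_j$
to infinite order. Hence $\fe_1+\fq_j=\fe_2+\fq_j$, and the image of $p$ in
$Q_{j+1}\backslash Q_j$ is constant to infinite order. So we may replace $p$ by a curve
in $Q_{j+1}$ with the same jet.

Continue until $\fq_{j+1}=\fq_j=:\fq$. Then $p$ has values in $Q=Q_{j+1}$, which
preserves $\fe=\fe_1+\fq=\fe_2+\fq$. The curve $v$ equal to $v_1p$ for $s\le0$ and to
$v_2$ for $s\ge0$ is smooth, and $Y=\om(\dot v)\in\fe$. Choose a linear map
$\pi:\fe\to\fq$ such that $\operatorname{id}-\pi$ has values in $\fe_1$, and solve
$g^{-1}\dot g=-\pi(\Ad(g^{-1})Y)$ in $Q$ near $s=0$. Then $\om$ has values in $\fe_1$ on
the velocity of the lift $vg$.
\end{proof}

In the next two lemmas, $\fg$ is not exceptional, and $f$ is a homeomorphism such that
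$f$ and $f^{-1}$ preserve Weyl geodesics. Both manifolds have the same dimension
$n\ge2$. We fix a Weyl connection $\nabla$ on $M$ and put $N=k+4$. A \emph{geodesic
field} is a nowhere vanishing local vector field whose integral curves are
geodesics of $\nabla$. Each non--zero tangent vector extends to one, by starting
geodesics from a transversal hypersurface.

\begin{lemma}\label{dense}
We have $\fg'\cong\fg$, and $f$ is a smooth morphism on a dense open set.
\end{lemma}

\begin{proof}
Start with any non--empty open set. By shrinking we mean passing to a non--empty open
subset with compact closure in the previous one. Work in charts and choose $2n-1$
geodesic fields $\xi_i$, any $n$ of which are pointwise independent. By Lemma
\ref{tame}, applied in flow boxes, shrinking makes all of them tame of any prescribed
order. Fix the coordinate $t$ and the signs of the fields so that ($*$) holds for all
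of them. Let $q_i^j(x)$ be the $j$th derivative at $t(x)$ of the function whose graph
is the image of the $\xi_i$--curve through $x$.

Suppose that $q^j_i=q^j$ is independent of $i$ for all $j<r$, as is true for $r=1$.
Shrink so that the fields are $(N+r)$--tame, and so that any two of the functions
$q_i^r$ agree either everywhere or nowhere. With $w=(q^0,\dots,q^{r-1})$, the map
$u=(t,w)$ satisfies ($*$), and its slopes are $\Theta_i=(q^1,\dots,q^{r-1},q^r_i)$.

Assume that no $n$ of the slopes coincide. A non--zero covector annihilates at most
$n-1$ of our fields, so \eqref{eE} holds. By Proposition \ref{reg}, $f$ is $C^{k+3}$ on an
open set. Its image is open, so Sard's theorem provides a point where $Tf$ is
invertible. Theorem \ref{diff} applies near this point and we are done.

If $n$ of the slopes equal $\Theta$, then the corresponding fields form a frame, and
\eqref{eS} gives $dw=\Theta\,dt$ as measures. Thus $(\Theta_i-\Theta)\,\xi_it=0$ for all
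$i$. Since $\xi_it$ charges all open sets, all slopes are equal, and we pass to $r+1$.

If this process never stopped, the nested sets would have a common point $x$, at which
the images of the $\xi_1$--curve and the $\xi_2$--curve have the same infinite jet as
graphs over $t$. By Lemma \ref{glue}, following the first up to $f(x)$ and then the
second yields a Weyl geodesic. Its preimage has a corner at $x$, so it is not a Weyl
geodesic. This is a contradiction.
\end{proof}

Identify $\fg'$ with $\fg$, and let $U$ be the largest open set on which $f$ is a morphism.
By uniqueness, the local lifts form a smooth map $F:\cg|_U\to\cg'$. The following
lemma uses the classical development of curves.

\begin{lemma}\label{limit}
Let $c:[0,1]\to M$ be an injective geodesic of $\nabla$ with $c(s)\in U$ for $s<1$, and
let $v$ be a smooth lift of $c$. Then $F(v(s))$ converges in $\cg'$ as $s\to1$. In
particular, $T_{c(s)}f$ converges to a linear isomorphism.
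\end{lemma}

\begin{proof}
We have $f\circ c=c'\circ h$ for a smooth regular arc $c'$ and a homeomorphism $h$ of
compact intervals, which is smooth for $s<1$. Choose a smooth lift $v'$ of $c'$ and
write $F(v(s))=v'(h(s))p(s)$ with $p(s)\in P$. Let $g$ and $g'$ be curves in $G$, defined
on the closed intervals, with left logarithmic derivatives $\om(\dot v)$ and
$\om'(\dot v')$. As $F^*\om'=\om$, the curves $g'(h(s))p(s)$ and $g(s)$ have the same
logarithmic derivative for $s<1$. So they differ by a constant left factor, and $p(s)$
converges in the closed subgroup $P$. Finally, $T_{c(s)}f$ maps the frame $v(s)$ to the
frame $F(v(s))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (1)}
Isomorphisms preserve the Weyl connections and their geodesics. For the converse, suppose
that $S=M\setminus U$ is not empty. Follow a short geodesic from a point of $U$ to a point of
$S$, and let $x$ be its first point in $S$. Fix a local section $v$ of $\cg$ near $x$. By
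Lemma \ref{limit}, $F\circ v$ has a limit $a_0$ at $x$ along this geodesic.

Let $W$ be a small $\nabla$--convex neighborhood of $x$, such that $W$ and $f(W)$ lie in
charts. Let $c_{y,z}:[0,1]\to W$ be the geodesic from $y$ to $z$, and consider the
ordinary differential equation
\begin{equation}\label{eR}
\om'(\dot a)=\om\bigl(\tfrac d{ds}v(c_{y,z}(s))\bigr)
\end{equation}
for a curve $a$ in $\cg'$. If $W$ is small enough, it is solvable on $[0,1]$ for all
$y,z\in W$ and all initial values in a fixed open neighborhood of $a_0$. The points
$y\in W\cap U$ with $F(v(y))$ in this neighborhood form a non--empty open set $W_1$. For
$(y,z)\in W_1\times W$, let $b(y,z)$ be the endpoint of the solution starting at $F(v(y))$.
The map $b$ is smooth, and $b(y,z)=F(v(z))$ whenever $c_{y,z}$ avoids $S$.

Assume first that the pairs whose geodesic avoids $S$ are dense in $W_1\times W$. Then
$b(y,z)=F(v(z))$ on $W_1\times(W\cap U)$ by continuity. Fixing $y$, we see that $F$ extends
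to a smooth principal bundle map over $W$. Since $U$ is dense, the extension covers $f$ and
preserves the Cartan connections. So $x\in U$, a contradiction.

Hence there is a non--empty open set of pairs whose geodesics all meet $S$. By Lemma
\ref{tame}, we may assume that these geodesics form an $N$--tame family. Take one of them,
and let $x_1$ be its first point in $S$. After prolonging it slightly within the family,
$x_1$ is an interior point. Choose $n+1$ geodesic fields $\xi_i$ near $x_1$, any $n$ of them
independent, whose values are close to the velocity of this geodesic. Their integral
curves are pieces of curves of our family, so ($*$) holds for $f$ and all $\xi_i$.

By Lemma \ref{limit}, $Tf$ tends to an isomorphism $\Psi$ as we approach $x_1$ along the
chosen geodesic. By continuity of the slopes, the image of the $\xi_i$--curve through $x_1$
is tangent to $\Psi\xi_i(x_1)$. So the slopes at $x_1$ are pairwise distinct. A non--zero
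covector is non--zero on at least two of the fields, and \eqref{eE} holds. By Proposition
\ref{reg}, $f$ is $C^{k+3}$ near $x_1$, with $T_{x_1}f=\Psi$. Theorem \ref{diff} now gives
$x_1\in U$, again a contradiction. Thus $U=M$. \qed

For the second part we describe the curves in the exceptional simple cases.

\begin{lemma}\label{rank1}
Let $\fg$ be $\so(m,1)$ or $\su(m,1)$. A smooth regular curve is locally a geodesic of a
Weyl connection, in its given parameter, if and only if it is either everywhere or nowhere
tangent to $T^{-1}M$.
\end{lemma}

\begin{proof}
The condition is necessary, as $T^{-1}M$ is parallel. Conversely, take a lift $v$ and put
$Y=\om(\dot v)$. The lowest non--zero component of $Y$ has a constant degree $-j$, with
$j=1$ or $2$. Since the real rank is one, $\fg_{-j}$ is a restricted root space. So each
non--zero $X\in\fg_{-j}$ belongs to an $\mathfrak{sl}_2$--triple with the semisimple element
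$2E/j$. Consequently
$$
[X,[X,\fg_j]]=[X,\fg_0]=\fg_{-j},\qquad\text{and}\quad[X,\fg_1]=\fg_{-1}\ \text{ if }j=2 .
$$
We multiply $v$ successively by curves in $P$. The $G_0$--orbits in $\fg_{-j}\setminus\{0\}$
are open, so a curve in $G_0$ locally makes $Y_{-j}$ a constant $X$. If $j=2$, a curve in
$\exp\fg_1$ removes $Y_{-1}$. Multiplication by $\exp Z$, $Z(s)\in\fg_j$, keeps $Y_-=X$ and
adds $[X,Z]$ to $Y_0$, so we can achieve $[X,Y_0]=0$. Then the solution of $\dot gg^{-1}=-Y_0$
starting at the unit fixes $X$, and multiplication by $g$ removes $Y_0$. Now Lemma
\ref{lift} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (2)}
Write $\fg=\fs\oplus\mathfrak r$, where $\fs$ is an exceptional simple ideal. The model is the
product of a sphere with the model for $\mathfrak r$, which may be a point. Let $h$ be a
diffeomorphism of the sphere which is the identity on a non--empty open set, but not
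everywhere. If $\fs=\su(m,1)$, choose $h$ to be a contact diffeomorphism, for instance from
the flow of a contact Hamiltonian with small support.

By Lemma \ref{lift}, a regular curve in the product is locally a geodesic of a Weyl connection
exactly when each of its components is constant or is locally such a geodesic, in the same
parameter. By Lemma \ref{rank1}, both $h\times\operatorname{id}$ and its inverse preserve
this property. Morphisms of the model preserve the Maurer--Cartan form, so they are real
analytic. The map $h\times\operatorname{id}$ is not. \qed

\subsection{Final remarks}
The algebra $\mathfrak{sl}(m+1,\bh)$ has real rank $m$. Thus a homeomorphism between almost
quaternionic manifolds of dimension at least eight which preserves the $\bh$--planar curves
of \cite{HS} in both directions is smooth and quaternionic. The failure in dimension four is
the case $\mathfrak{sl}(2,\bh)\cong\so(5,1)$ of part (2). Part (1) also covers, for example,
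all indefinite conformal and indefinite CR structures, path geometries, contact projective
structures and quaternionic contact structures.

For exceptional types even the smoothness may fail. The plane is an open part of the model
for $\so(3,1)$, and Le Roux and Wolff \cite{LW} constructed a homeomorphism of the plane which
preserves smooth curves in both directions and is not differentiable.

If the types are allowed to differ, the assumption on $f^{-1}$ is necessary. This is shown by
the identity of $\br^{4m}=\bh^m$, viewed as a map from the flat projective to the flat
quaternionic structure. For equal types, Theorem \ref{diff} dispenses with this assumption for
diffeomorphisms. We do not know whether the same is possible for homeomorphisms.

\end{document}
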